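\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}


\title{The Hilbert space dimension of CHSH correlations}
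\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local dimension needed to produce all quantum correlations of two
parties with two binary measurements each, without free shared
randomness, is determined.  It equals five.  Equivalently, the set of
correlations of local dimension $d$ is convex if and only if $d\geq 5$.
This solves the convexity problem of Donohue and Wolfe for the CHSH
scenario.  Every quantum correlation is shown to be a mixture of one
two-qubit correlation and three product correlations, and a rational
correlation that cannot be realized in dimension four is constructed.
Both results come from the determinant of the Bell operator, which is
essentially a biquadratic polynomial with at most one negative
coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

In a Bell experiment two separated parties measure a shared quantum
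system and record a table of outcome probabilities, called a behavior.
The table carries information about the size of the system, since some
behaviors cannot be produced in small Hilbert spaces.  The smallest
nontrivial experiment is the \emph{CHSH scenario}~\cite{CHSH}, in which
each party chooses between two measurements with two outcomes.  This
paper answers the following question: Which local dimension is needed
to produce every quantum behavior of the CHSH scenario?

If the parties may share classical randomness for free, then two qubits
are enough, because they produce all extreme points of the quantum
set~\cite{Masanes}.  Randomness has to be stored somewhere, however,
and once it is counted the set $\cQ_d$ of behaviors of local dimension
$d$ need not be convex.  P\'al and V\'ertesi noticed this in larger
scenarios~\cite{PalVertesi}.  Donohue and Wolfe~\cite{DonohueWolfe}
took up the problem of finding the dimension at which convexity is
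regained, and the number of two-qubit behaviors that one has to mix.
For the CHSH scenario they showed that $\cQ_2$ is not convex, while a
Carath\'eodory-type argument shows that eight two-qubit behaviors, and
hence dimension sixteen, always suffice.  General lower bounds on the
dimension were developed in~\cite{SVW,deVicente}, and upper bounds of
Carath\'eodory type were extended in~\cite{Panahi}.  In large scenarios
no finite dimension suffices~\cite{Slofstra}.

Much has been learned recently about the convex geometry of the CHSH
quantum set.  It has flat pieces that join local and nonlocal
points~\cite{Goh}.  Barizien and Bancal characterized its extreme
points~\cite{BarizienBancal}, and further descriptions appear
in~\cite{SunWangYu,Ramanathan}.  Liu, Zingarofalo, Barizien, and Bancal
proved that a Bell inequality with a quantum advantage has a unique
maximizer~\cite{LZBB}.  The dimension problem is governed by the
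inequalities \emph{without} a quantum advantage, whose faces contain
deterministic points next to a nonlocal one.  To our knowledge, the
exact dimension has not been determined before.

Two examples show how mixing and dimension interact.

\begin{example}\label{e:directSum}
In dimension one the outcomes of the two parties are independent, so a
shared coin already needs dimension two.  In general, a mixture of
behaviors of dimensions $d$ and $d'$ can be produced in dimension
$d+d'$ by taking direct sums of the states and of the measurements.
Each party has four deterministic ways to answer.  Sorting a classical
model by the answers of the first party writes it as a mixture of four
independent behaviors.  Dimension four is thus enough for everything
that can be done classically.
\end{example}

Dimension four also accommodates any mixture of two two-qubit
behaviors.  It is nevertheless too small.

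\begin{example}\label{e:witness}
Consider the table
\begin{equation}\label{eq:witness}
P^\star=\frac{1}{80}
\left(\begin{array}{cc|cc}
22 & 28 & 29 & 21\\
28 & 2 & 1 & 29\\ \hline
1 & 29 & 2 & 28\\
49 & 1 & 28 & 22
\end{array}\right),
\end{equation}
in which each block is the joint distribution for one pair of
measurements.  It is the average of three deterministic behaviors and a
behavior of two maximally entangled qubits, so it can be produced in
dimension five.  By Theorem~\ref{t:main}, neither party can do with
less.
\end{example}

We label the eight outcomes by $\Z_8=\{1,\dots,8\}$.  Odd labels belong
to the first party, Alice, and even labels to the second party, Bob.
The labels $k$ and $k+4$ are the two outcomes of one measurement.
In~\eqref{eq:witness} the rows are $1,5,3,7$ and the columns are
$2,6,4,8$.  A \emph{realization} in dimensions $(a,b)$ consists of a
density matrix $\rho$ on $\C^a\otimes\C^b$ and positive semidefinite
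operators $E_k$ with $E_k+E_{k+4}=I$, acting on $\C^a$ for odd $k$ and
on $\C^b$ for even~$k$.  Its \emph{behavior} is
\[
P_{ij}=P_{ji}=\tr\bigl(\rho\,(E_i\otimes E_j)\bigr),
\qquad i \text{ odd},\ j \text{ even}.
\]
As in~\cite{DonohueWolfe}, the measurements need not be projective.
Let $\cQ_{a,b}$ be the compact set of these behaviors and put
$\cQ_d=\cQ_{d,d}$.  The \emph{quantum set} is $\cQ=\bigcup_d\cQ_d$.
The elements of $\cQ_1$ are the \emph{product behaviors}, and their
convex hull is the \emph{local polytope}~$\cL$.

The paper is organized as follows.  Section~\ref{s:coordinates} sets up
coordinates and recalls the reduction to qubits.  In
Section~\ref{s:determinant} we bound the degree of the determinant of a
Bell operator and factor its outer coefficients.  It follows that a
face of $\cQ$ which passes through a nonlocal point with positive
entries is spanned by one two-qubit behavior and at most three
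deterministic ones (Theorem~\ref{t:faces}).  In Section~\ref{s:upper}
local noise carries this information from the boundary to all
of~$\cQ$, which gives $\cQ_5=\cQ$ (Theorem~\ref{t:upper}).
Section~\ref{s:lower} contains the matching lower bound and our main
result, Theorem~\ref{t:main}: one has $\cQ_{a,b}=\cQ$ exactly if
$a,b\geq5$, and $\cQ_d$ is convex exactly if $d\geq5$.  The least
number of two-qubit behaviors that always suffices in a mixture turns
out to be three (Corollary~\ref{c:caratheodory}).

\section{Cyclic coordinates and the reduction to qubits}
\label{s:coordinates}

All indices are read modulo eight.  Behaviors lie in the affine space
$\cN$ of tables whose four blocks sum to one and which satisfy the
no-signaling equations
\begin{equation}\label{eq:nosignal}
P_{k,k+1}+P_{k,k+5}=P_{k,k+3}+P_{k,k+7},\qquad k\in\Z_8 .
\end{equation}
Interiors and boundaries are taken in~$\cN$.  We use the functions
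\[
p_k=P_{k,k+1},\qquad h=\frac12\Bigl(1-\sum_{k\in\Z_8}p_k\Bigr).
\]
They are the weights in the familiar decomposition into eight
deterministic behaviors and a Popescu--Rohrlich box, the latter having
weight $2h$; see~\cite{Bierhorst}.

\begin{lemma}\label{l:coordinates}
On $\cN$ one has $P_{k,k+3}=h+p_k+p_{k+2}+p_{k+5}$ for all~$k$.  In
particular, $h\leq P_{k,k+3}$ on~$\cQ$.
\end{lemma}

\begin{proof}
Put $q_k=P_{k,k+3}$ and $r_k=q_k-p_k-p_{k+2}-p_{k+5}$.
Equation~\eqref{eq:nosignal} reads $p_k+q_{k+5}=q_k+p_{k+7}$, which is
the same as $r_{k+5}=r_k$.  Hence all $r_k$ have a common value~$r$.
Now $1=p_1+q_6+q_2+p_5=2r+\sum_kp_k$ gives $r=h$.
\end{proof}

A \emph{relabeling} is an element of the group generated by the
transpositions of $k$ and $k+4$ and by the \emph{shift} $k\mapsto k+1$,
which exchanges the parties.  Relabelings preserve $\cL$ and
every~$\cQ_d$.  The shift permutes the $p_k$ cyclically and fixes~$h$.
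The inequality $h\leq0$ and its relabelings are the CHSH inequalities.
By Fine's theorem~\cite{Fine}, a nonnegative table in $\cN$ lies in
$\cL$ if and only if it satisfies all of them.

A \emph{strategy} of a party selects one outcome for each of its two
measurements.  The strategies are the sets $\sigma_k=\{k+1,k+3\}$.
They belong to Alice for even $k$ and to Bob for odd~$k$.  The sixteen
vertices of $\cL$ are the \emph{deterministic behaviors}
\[
D_k \text{ given by } \sigma_k \text{ and }\sigma_{k-3},\qquad
D'_k \text{ given by } \sigma_k \text{ and }\sigma_{k-1}.
\]
At $D_k$ we have $p_k=1$ and $h=0$.  At $D'_k$ we have
$p_k=p_{k+1}=p_{k+2}=1$ and $h=-1$.  In both cases the remaining $p_j$
vanish.  Together with Lemma~\ref{l:coordinates} this shows that
$p_1,\dots,p_8$ are affine coordinates on $\cN$ and that $\cQ$ has
nonempty interior.

For angles $\alpha$ and $\beta$ consider the unit vectors
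\[
\begin{aligned}
v_1&=(1,0), & v_3&=(\cos\alpha,\sin\alpha), &
v_5&=(0,1), & v_7&=(-\sin\alpha,\cos\alpha),\\
v_2&=(1,0), & v_4&=(\cos\beta,\sin\beta), &
v_6&=(0,1), & v_8&=(-\sin\beta,\cos\beta),
\end{aligned}
\]
and let $\Pi_k$ be the orthogonal projection onto~$v_k$.

\begin{definition}
A \emph{qubit behavior} is a behavior of the form
\begin{equation}\label{eq:qubit}
P_{ij}=|\langle v_i\otimes v_j,\psi\rangle|^2
\end{equation}
with a unit vector $\psi\in\C^2\otimes\C^2$ and
$\alpha,\beta\in(0,\pi/2)$.  A \emph{type} of a party is either one of
its four strategies or an angle in~$(0,\pi/2)$.
\end{definition}

We need two standard facts; see \cite{Masanes} or the appendix
of~\cite{BarizienBancal}.  By Naimark's theorem, every realization can
be mapped by local isometries to a finite-dimensional one with the same
behavior in which all $E_k$ are projections.  This does not change the
ranks of the two reduced states.  By Jordan's lemma, the two spaces
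then split orthogonally into invariant subspaces
\begin{equation}\label{eq:jordan}
\bigoplus_{\xi}\cH_\xi\qquad\text{and}\qquad\bigoplus_{\eta}\cH'_\eta,
\end{equation}
indexed by distinct types of Alice and Bob, respectively.  On the
summand of a strategy $\sigma$, the operator $E_k$ is the identity if
$k\in\sigma$ and zero otherwise.  The summand of an angle has the form
$\C^2\otimes\C^m$, and there $E_k=\Pi_k\otimes I$.

A state on $\cH_\xi\otimes\cH'_\eta$ yields a product behavior if $\xi$
or $\eta$ is a strategy.  Consequently, \emph{every element of $\cQ$ is
a convex combination of qubit behaviors and deterministic behaviors}.
If an angle in~\eqref{eq:qubit} is allowed to be $0$ or $\pi/2$, the
behavior is local, and all deterministic behaviors arise in this way.
Thus $\cQ$ is the convex hull of the closure of the set of qubit
behaviors, and it is compact.  Jordan's lemma also shows that
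relabelings map qubit behaviors to qubit behaviors.

\begin{example}\label{e:singlet}
We determine the qubit behaviors with $p_1=p_3=p_5=p_7=0$.  From
$p_1=p_5=0$ we get $\psi=u\,v_1\otimes v_6+w\,v_5\otimes v_2$.  The
other two conditions are
\[
u\cos\alpha\sin\beta+w\sin\alpha\cos\beta=0,\qquad
u\sin\alpha\cos\beta+w\cos\alpha\sin\beta=0 .
\]
They have a nonzero solution only for $\alpha=\beta$, and then $w=-u$.
It follows that $p_2=p_6=\frac12\sin^2\alpha$ and
$p_4=p_8=\frac12\cos^2\alpha$, so that $h=0$.
\end{example}

\begin{lemma}\label{l:adjacent}
If $P\in\cQ$ and $h(P)>0$, then $p_k(P)\,p_{k+1}(P)>0$ for some~$k$.
\end{lemma}

\begin{proof}
Some qubit behavior with $h>0$ occurs in $P$ with positive weight, so
we may assume that $P$ is a qubit behavior.  Suppose that
$p_{k-1}=p_k=0$ for some~$k$.  Then the contraction of $\psi$ with
$v_k$ is orthogonal to the linearly independent vectors $v_{k-1}$ and
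$v_{k+1}$, and hence zero.  This gives $h\leq P_{k,k+3}=0$, a
contradiction.  If the claim were false, zero and nonzero values would
therefore alternate in the sequence $p_1,\dots,p_8$.  After a shift we
would be in the situation of Example~\ref{e:singlet}, where $h=0$.
\end{proof}

\section{The determinant of the Bell operator}\label{s:determinant}

Every affine function on $\cN$ can be written uniquely as
\begin{equation}\label{eq:functional}
F=\sum_{k\in\Z_8}\lambda_kp_k-c\,h .
\end{equation}
Its values at the deterministic behaviors are
\[
F(D_k)=\lambda_k,\qquad
F(D'_k)=\mu_k:=c+\lambda_k+\lambda_{k+1}+\lambda_{k+2}.
\]
We call $F$ \emph{valid} if it is nonnegative on~$\cQ$.  In this case
all $\lambda_k$ and $\mu_k$ are nonnegative.  Substituting
$E_i\otimes E_j$ for $P_{ij}$ turns $F$ into its \emph{Bell operator}.
For the projections $\Pi_k$ this is a real symmetric $4\times4$ matrix
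$M(\alpha,\beta)$, and the value of $F$ at the
behavior~\eqref{eq:qubit} is $\langle\psi,M\psi\rangle$.  By
Section~\ref{s:coordinates}, $F$ is valid if and only if $M$ is
positive semidefinite on the open square~$(0,\pi/2)^2$.  To understand
the face of $\cQ$ defined by $F$, we have to locate the zeros
of~$\det M$.

\subsection{The degree and the outer coefficients}

Put $x=\tan^2\alpha$ and $y=\tan^2\beta$, and define
\[
\Delta=(1+x)^2(1+y)^2\det M .
\]
The degree of a determinant drops when the matrix of leading terms has
a kernel.  A general statement of this kind is
\cite[Lemma~3.6]{KKKR}.  The case that we need follows from
multilinearity.

\begin{lemma}\label{l:degree}
The function $\Delta$ is a polynomial
$\sum_{i,j=0}^2d_{ij}x^iy^j$.
\end{lemma}

\begin{proof}
With $z=e^{2\mathrm{i}\alpha}$ we have
\[
\Pi_3=I-\Pi_7=\tfrac12I+zG+z^{-1}\overline{G},\qquad
G=\frac14\begin{pmatrix}1&-\mathrm{i}\\-\mathrm{i}&-1\end{pmatrix},
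\]
and $G$ has rank one.  Hence $M=M_0+zM_1+z^{-1}\overline{M_1}$, where
$M_1$ is the tensor product of $G$ with a $2\times2$ matrix and has
rank at most two.  Expand $\det M$ by multilinearity in the columns.  A
term that takes three columns from $M_1$, or three from
$\overline{M_1}$, vanishes.  So only the powers $z^{-2},\dots,z^2$
occur.  Conjugation by $\diag(1,-1)\otimes I$ replaces $\alpha$ by
$-\alpha$, so $\det M$ is invariant under $z\mapsto z^{-1}$.  The same
holds for~$\beta$.  Therefore $\det M$ is a polynomial of degree at
most two in each of $\cos2\alpha=(1-x)/(1+x)$ and
$\cos2\beta=(1-y)/(1+y)$.
\end{proof}

The eight coefficients other than $d_{11}$ are given by the polynomials
\begin{equation}\label{eq:ell}
\ell_k(t)=
\begin{cases}
\mu_k\lambda_{k+3}+\mu_{k+1}\lambda_k\,t & \text{if } k\in\{1,2,5,6\},\\
\mu_k\lambda_{k+3}\,t+\mu_{k+1}\lambda_k & \text{if } k\in\{3,4,7,8\}.
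\end{cases}
\end{equation}
Let $N_k(\gamma)$ be the $2\times2$ Bell operator that arises when one
party uses the strategy $\sigma_k$ and the other one measures a qubit
with the angle~$\gamma$.

\begin{lemma}\label{l:twoByTwo}
With $t=\tan^2\gamma$ one has
$\det N_k=\ell_k(t)/(1+t)$ and $\tr N_k=\mu_k+\lambda_{k+3}$.
\end{lemma}

\begin{proof}
Let $k$ be odd, so that Alice holds the qubit.  Using $I=\Pi_1+\Pi_5$,
the substitution gives $N_k=n_1\Pi_1+n_3\Pi_3+n_5\Pi_5+n_7\Pi_7$, where
$f_j:=n_{j+1}+n_{j+3}$ is the value of $F$ at the deterministic
behavior given by $\sigma_j$ and~$\sigma_k$.  The trace is
$f_4+f_8=f_2+f_6$.  By the Cauchy--Binet formula,
\begin{align*}
\det N_k&=n_1n_5+n_3n_7+(n_3n_5+n_1n_7)\cos^2\gamma
+(n_1n_3+n_5n_7)\sin^2\gamma\\
&=f_4f_8\cos^2\gamma+f_2f_6\sin^2\gamma .
\end{align*}
For even $k$ the same computation gives the trace $f_1+f_5=f_3+f_7$ and
the determinant $f_1f_5\cos^2\gamma+f_3f_7\sin^2\gamma$.  It remains to
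insert $f_{k-1}=\mu_k$, $f_{k+3}=\lambda_{k+3}$, $f_{k+1}=\mu_{k+1}$,
and $f_{k-3}=\lambda_k$.
\end{proof}

\begin{proposition}\label{p:sides}
The coefficients of $y^0$ and $y^2$ in $\Delta$ are
$\ell_1(x)\ell_5(x)$ and $\ell_3(x)\ell_7(x)$.  The coefficients of
$x^0$ and $x^2$ are $\ell_4(y)\ell_8(y)$ and $\ell_2(y)\ell_6(y)$.  In
particular, if $F$ is valid, then $d_{ij}\geq0$ for all
$(i,j)\neq(1,1)$.
\end{proposition}

\begin{proof}
For $\beta=0$ all of Bob's projections are diagonal, and the two basis
vectors follow the strategies $\sigma_1=\{2,4\}$ and
$\sigma_5=\{6,8\}$.  Thus $M(\alpha,0)$ is the direct sum of
$N_1(\alpha)$ and~$N_5(\alpha)$.  In the same way, $\beta=\pi/2$ gives
$N_3$ and $N_7$, the angle $\alpha=0$ gives $N_4$ and $N_8$, and
$\alpha=\pi/2$ gives $N_2$ and~$N_6$.  Now let $x$ or $y$ tend to $0$
or $\infty$ in the definition of $\Delta$ and apply
Lemma~\ref{l:twoByTwo}.
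\end{proof}

The proposition gives a practical test for validity.  The following
inequality is the one behind Example~\ref{e:witness}.

\begin{example}\label{e:inequality}
Let $\lambda=(0,1,1,2,1,1,0,0)$ and $c=2$, that is,
\[
F^\star=p_1+2p_2+2p_3+3p_4+2p_5+2p_6+p_7+p_8-1 .
\]
Then $\mu=(4,6,6,6,4,3,2,3)$ and
\[
\ell_1=\ell_4=8,\qquad \ell_2=\ell_3=6+6t,\qquad
\ell_5=\ell_8=3t,\qquad \ell_6=\ell_7=2t .
\]
In the basis $v_1\otimes v_2$, $v_1\otimes v_6$, $v_5\otimes v_2$,
$v_5\otimes v_6$, the matrix
\[
M(\tfrac\pi4,\tfrac\pi4)=\frac14
\begin{pmatrix}
9&-1&5&3\\ -1&5&3&-3\\ 5&3&9&7\\ 3&-3&7&17
\end{pmatrix}
\quad\text{annihilates}\quad
\psi^\star=\frac{1}{\sqrt{10}}\begin{pmatrix}1\\2\\-2\\1\end{pmatrix}.
\]
So $\Delta(1,1)=0$.  This fixes $d_{11}$, and Proposition~\ref{p:sides}
yields
\[
\Delta=12\,(2x+2y+x^2y+xy^2+x^2y^2-7xy).
\]
By the inequality of arithmetic and geometric means, $\Delta$ is
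positive for all $x,y>0$ except $x=y=1$.  By Lemma~\ref{l:twoByTwo},
$M$ is positive definite at $(\pi/4,0)$ and hence near this point.  The
open square without its center is connected, so $M$ is positive
definite on all of it.  By continuity, $F^\star$ is valid.  The state
$\psi^\star$ is maximally entangled, and its behavior $R^\star$ has the
coordinates
\[
p=\tfrac1{20}(2,1,2,1,2,1,2,1),\qquad h=\tfrac15 .
\]
The function $F^\star$ vanishes at $R^\star$, $D_7$, $D_8$, and~$D_1$.
The average of these four behaviors is the table $P^\star$
in~\eqref{eq:witness}.
\end{example}

\subsection{From the determinant to the faces of the quantum set}

Throughout this subsection $F$ is valid and $c>0$.  Then all $\mu_k$
are positive.  The deterministic behaviors at which $F$ vanishes are
thus the $D_k$ with $k$ in
\[
Z=\{k\in\Z_8:\lambda_k=0\},
\]
and $\ell_k$ is the zero polynomial if and only if
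$\{k,k+3\}\subseteq Z$.

\begin{lemma}\label{l:forbidden}
The set $Z$ contains no translate of $\{1,3,5,7\}$ and no translate of
$\{1,3,4,6\}$.
\end{lemma}

\begin{proof}
Because of the shift it is enough to exclude the two sets themselves.

Suppose that $\{1,3,5,7\}\subseteq Z$.  Choose angles $\theta_k$,
$k\in\Z$, with $\theta_{k+1}-\theta_k=\epsilon$ for even $k$ and
$\theta_{k+1}-\theta_k=\pi/4-\epsilon$ for odd~$k$.  Since
$\theta_{k+4}=\theta_k+\pi/2$, the projections onto
$(\cos\theta_k,\sin\theta_k)$ form measurements.  On the singlet state
they give $p_k=\frac12\sin^2(\theta_{k+1}-\theta_k)$ and
$h=\sin\epsilon\cos\epsilon-\sin^2\epsilon$.  Hence
$F=-c\epsilon+O(\epsilon^2)$, which is negative for small $\epsilon>0$.

Suppose that $\{1,3,4,6\}\subseteq Z$.  We use Hardy's
construction~\cite{Hardy}.  Take $\beta=\pi/4$ and $\psi$ proportional
to
\[
\sin\alpha\;v_1\otimes(v_2+v_6)-\cos\alpha\;v_5\otimes v_2 .
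\]
Then $p_2=p_5=0$, and the contraction of $\psi$ with $v_8$ is a nonzero
multiple of~$v_5$.  So $p_8=0$ and $p_7=P_{38}\cot^2\alpha$ with
$P_{38}>0$.  By Lemma~\ref{l:coordinates}, $h=P_{38}$.  Hence
$F=P_{38}(\lambda_7\cot^2\alpha-c)$, which is negative for $\alpha$
close to~$\pi/2$.
\end{proof}

\begin{proposition}\label{p:uniqueZero}
Assume that $M$ is singular at some point of the open square.  Then
$|Z|\leq3$, there is no other such point, and the kernel of $M$ at this
point is one-dimensional.
\end{proposition}

\begin{proof}
Let $(x_0,y_0)$ be the given point and consider the nonnegative
function
\[
g(s,t)=e^{-s-t}\Delta(e^s,e^t)=\sum_{i,j=0}^2d_{ij}\,e^{(i-1)s+(j-1)t}.
\]
It vanishes at $(\log x_0,\log y_0)$, and so does its gradient.  By
Proposition~\ref{p:sides} this means
\[
\ell_1(x_0)\ell_5(x_0)=y_0^2\,\ell_3(x_0)\ell_7(x_0),\qquad
\ell_4(y_0)\ell_8(y_0)=x_0^2\,\ell_2(y_0)\ell_6(y_0).
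\]
The $\ell_k$ have nonnegative coefficients.  Therefore, if $\ell_k$ is
the zero polynomial, then so is $\ell_{k+2}$ or~$\ell_{k+6}$.  In the
first case $Z$ contains $\{k,k+2,k+3,k+5\}$, and in the second case it
contains $\{k-2,k,k+1,k+3\}$.  Both sets are translates of
$\{1,3,4,6\}$.  By Lemma~\ref{l:forbidden}, no $\ell_k$ is zero.

In other words, $Z$ is an independent set in the cycle of length eight
with the edges $\{k,k+3\}$.  The only independent sets with four
elements are the odd and the even labels, and these are excluded by
Lemma~\ref{l:forbidden}.  Thus $|Z|\leq3$.

Three vertices meet at most six edges of the cycle, so some $\ell_k$
has two positive coefficients.  Then $\ell_k\ell_{k+4}$ has at least
two positive coefficients as well.  The corresponding exponents
$(i-1,j-1)$ of $g$ are distinct points on one side of the square
$[-1,1]^2$, so they are linearly independent.  All nonconstant terms of
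$g$ have nonnegative coefficients, and it follows that the Hessian of
$g$ is positive definite everywhere.  In particular, $g$ has only one
zero, and $\det M$ vanishes there to order exactly two.

Let $K$ be the kernel of $M$ at this point.  For a unit vector
$\psi\in K$, the function $\langle\psi,M\psi\rangle$ of the angles is
nonnegative and vanishes at the point.  At distance $\delta$ it is
therefore $O(\delta^2)$, uniformly in~$\psi$.  If $\dim K\geq2$, then
the Courant--Fischer theorem shows that two eigenvalues of $M$ are
$O(\delta^2)$.  This gives $\det M=O(\delta^4)$, a contradiction.
\end{proof}

Let $\Omega\subseteq\cN$ be the open simplex on which $p_1,\dots,p_8$
and $h$ are positive.

\begin{theorem}\label{t:faces}
Let $P\in\partial\cQ\cap\Omega$.  Every supporting hyperplane of $\cQ$
at $P$ meets $\cQ$ in the convex hull of one qubit behavior with a real
state and at most three deterministic behaviors.
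\end{theorem}

\begin{proof}
The hyperplane is the zero set of a valid function $F\neq0$ as
in~\eqref{eq:functional}.  From $c\,h(P)=\sum_k\lambda_kp_k(P)$ and
$\lambda_k\geq0$ we get $c\geq0$, and $c=0$ would force $F=0$.  So
$c>0$.  Write any zero of $F$ in $\cQ$ as a convex combination of qubit
behaviors and deterministic behaviors.  Then $F$ vanishes at all those
that have positive weight.  The deterministic ones are among the $D_k$
with $k\in Z$, and the qubit behaviors come from kernel vectors of~$M$.
Since $P$ is not local, at least one such kernel vector exists.  The
claim now follows from Proposition~\ref{p:uniqueZero} and the fact that
$M$ is real.
\end{proof}

\begin{remark}
If $Z$ is empty, then the inequality has a quantum advantage, and the
uniqueness of its optimal behavior is the result of~\cite{LZBB}.  What
we use below is the case of nonempty $Z$ together with the bound
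$|Z|\leq3$.  Example~\ref{e:inequality} shows that this bound is
attained.
\end{remark}

\section{Realizability in dimension five}\label{s:upper}

Theorem~\ref{t:faces} realizes a part of the boundary of $\cQ$ in
dimension five.  Mixing boundary points would raise the dimension, so
we reach the other points with operations that cost nothing.

Let $\tau_k:\cN\to\cN$ be the affine map which describes that the
outcome $k$ is always reported as $k+4$.  It replaces $P_{kj}$ by $0$
and $P_{k+4,j}$ by $P_{k+4,j}+P_{kj}$, and it satisfies
$\tau_k^2=\tau_k$.  For $0\leq\epsilon\leq1$ define the \emph{noise
map}
\[
T_{k,\epsilon}(P)=(1-\epsilon)P+\epsilon\,\tau_k(P).
\]
In a realization it amounts to replacing $E_k$ by $(1-\epsilon)E_k$ and
$E_{k+4}$ by $E_{k+4}+\epsilon E_k$.  The state is not changed.

\begin{lemma}\label{l:noise}
Let $\cS\subseteq\cQ$ be a closed set that is stable under relabelings
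and noise maps.  If $\cS$ contains $\cL$ and $\partial\cQ\cap\Omega$,
then $\cS=\cQ$.
\end{lemma}

\begin{proof}
Suppose that $U=\cQ\setminus\cS$ is not empty.  It is stable under
relabelings and disjoint from $\cL$, so $h^*=\sup_Uh$ is positive by
Fine's theorem.  The set $U$ is open in $\cQ$, and the interior of the
convex body $\cQ$ is dense in it.  Hence there are interior points
$P_n$ of $\cQ$ that lie in $U$ and converge to some $P^*\in\cQ$ with
$h(P^*)=h^*$.  All $p_k$ are positive in the interior of $\cQ$, so
$P_n\in\Omega$ for large~$n$.  By Lemma~\ref{l:adjacent}, applied
to~$P^*$, there are $k$ and $\delta>0$ such that $p_{k+3}(P_n)>\delta$
and $p_{k+4}(P_n)>\delta$ for large~$n$.  Fix $P=P_n$ with $n$ so large
that in addition $(1+\delta)h(P)>h^*$.

We remove noise from $P$ by setting
\[
P^t=P+t\,\bigl(P-\tau_k(P)\bigr),\qquad 0\leq t\leq\delta .
\]
Only the entries $P_{k+4,j}$ can decrease, and they do so by at
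most~$t$.  The coordinates among them are $p_{k+3}$ and~$p_{k+4}$.
Since $\tau_k(P)\in\cQ$ has a vanishing entry at $(k,k+3)$,
Lemma~\ref{l:coordinates} gives $h(\tau_k(P))\leq0$, and so
$h(P^t)\geq(1+t)h(P)$.  Thus $P^t\in\Omega$ for all $t\in[0,\delta]$.

From $\tau_k(P^t)=\tau_k(P)$ we obtain $P=T_{k,t/(1+t)}(P^t)$.  As
$P\notin\cS$, no $P^t$ lies in~$\cS$.  In particular, the segment does
not meet~$\partial\cQ$.  It starts in $\cQ$, so it stays in~$\cQ$.
Hence $P^\delta\in U$ and $h(P^\delta)>h^*$, which contradicts the
definition of~$h^*$.
\end{proof}

\begin{theorem}\label{t:upper}
Every quantum behavior is a convex combination of one element of
$\cQ_2$ and three product behaviors.  It has a realization with a pure
state in $\R^5\otimes\R^5$ and real measurement operators.  In
particular, $\cQ_5=\cQ$.
\end{theorem}

\begin{proof}
Let $\cS$ be the set of convex combinations
$t_0R_0+t_1R_1+t_2R_2+t_3R_3$ in which $R_1,R_2,R_3\in\cQ_1$ and $R_0$
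has a realization with a unit vector $\psi\in\R^2\otimes\R^2$ and real
measurement operators.  This set is compact and stable under
relabelings.  It is stable under noise maps because they are affine and
act only on the measurements.  It contains $\cL$ by
Example~\ref{e:directSum}, since $R_0$ may be a product behavior.  It
contains $\partial\cQ\cap\Omega$ by Theorem~\ref{t:faces}.  By
Lemma~\ref{l:noise}, $\cS=\cQ$.

Given such a combination, let $e_1,e_2,e_3$ be the standard basis of
the second summand of $\R^5=\R^2\oplus\R^3$.  Use the direct sums of
the measurement operators and the state
\[
\sqrt{t_0}\,\psi+\sum_{r=1}^3\sqrt{t_r}\;e_r\otimes e_r .
\]
The operators are block diagonal, so no cross terms appear and the
behavior is $\sum_rt_rR_r$.
\end{proof}

\section{Behaviors that need dimension five}\label{s:lower}

For the lower bound we use faces on which the types of the two parties
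determine each other.  Let $F$ be valid and assume that no $\ell_k$ is
zero.  For a pair of types $(\xi,\eta)$, the Bell operator is
$M(\xi,\eta)$, one of the matrices $N_k$, or the value of $F$ at a
deterministic behavior.  Call the pair \emph{tight} if this positive
semidefinite operator is singular.  By Lemma~\ref{l:twoByTwo}, a tight
pair consists of two angles or of two strategies.

\begin{lemma}\label{l:rank}
In this situation, assume that no type of either party occurs in two
tight pairs, and that for every tight pair of angles the kernel of $M$
is spanned by one entangled vector.  Then each tight pair determines a
behavior.  Every $P\in\cQ_{a,b}$ with $F(P)=0$ is a convex combination
of the behaviors of $r$ tight pairs of angles and $s$ tight pairs of
strategies, where
\[
2r+s\leq\min(a,b).
\]
\end{lemma}

\begin{proof}
Dilate a realization of $P$ in dimensions $(a,b)$ and decompose it as
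in~\eqref{eq:jordan}.  The reduced states of the resulting state $\rho$
have ranks at most $a$ and~$b$.  The Bell operator is positive
semidefinite and has expectation zero, so $\rho$ is supported on its
kernel.  The Bell operator preserves each block
$\cH_\xi\otimes\cH'_\eta$, and its kernel is contained in the sum of
the blocks of the tight pairs.  Let $\rho_{\xi\eta}$ be the compression
of $\rho$ to such a block.

If $\xi$ and $\eta$ are angles and the unit vector $\psi$ spans the
kernel of $M(\xi,\eta)$, then $\rho_{\xi\eta}$ is supported on
$\psi\otimes\C^m\otimes\C^{m'}$.  It thus has the form
$\psi\psi^*\otimes\rho'$.  Since all $E_i\otimes E_j$ preserve the
blocks, $P$ is the convex combination of the behaviors of the tight
pairs with the weights $\tr\rho_{\xi\eta}$.

Different tight pairs have different types for Bob, so the partial
trace over his space annihilates the off-diagonal blocks of~$\rho$.
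They also have different types for Alice.  Her reduced state is
therefore the orthogonal direct sum of the partial traces of
the~$\rho_{\xi\eta}$.  A pair of strategies with positive weight
contributes at least one to its rank.  A pair of angles with positive
weight contributes at least two, because $\psi$ is entangled.  This
shows $2r+s\leq a$, and the argument for $b$ is the same.
\end{proof}

Local behaviors can already force dimension four.

\begin{example}\label{e:local}
Let $F=p_1+p_3+p_5+p_7$.  Here all $\mu_k$ are positive and exactly one
of $\lambda_k,\lambda_{k+3}$ vanishes, so no $\ell_k$ is zero.  By
Example~\ref{e:singlet}, the tight pairs of angles are the pairs
$(\alpha,\alpha)$, each with the singlet as its kernel vector, and
their behaviors satisfy $p_2=p_6$ and $p_4=p_8$.  The tight pairs of
strategies are those of $D_2,D_4,D_6,D_8$, and no strategy occurs
twice.  We apply Lemma~\ref{l:rank} to
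\[
P=\tfrac1{10}(D_2+2D_4+3D_6+4D_8).
\]
If $r=0$, then $s=4$.  If $r\geq1$, then still $s\geq2$, because
$p_2\neq p_6$ and $p_4\neq p_8$ at~$P$.  Hence
$\cL\not\subseteq\cQ_3$, as predicted for this scenario by
\cite[Conjecture~1]{DonohueWolfe}.
\end{example}

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{enumerate}
\item $\cQ_{a,b}=\cQ$.
\item $\cQ_{a,b}$ contains the behavior $P^\star$
in~\eqref{eq:witness}.
\item $a\geq5$ and $b\geq5$.
\end{enumerate}
Moreover, $\cQ_d$ is convex if and only if $d\geq5$.
\end{theorem}

\begin{proof}
Theorem~\ref{t:upper} shows that (3) implies (1), and (1) implies (2)
since $P^\star\in\cQ$.  Assume (2) and consider the function $F^\star$
of Example~\ref{e:inequality}.  None of its $\ell_k$ is zero, and its
only tight pair of angles is $(\pi/4,\pi/4)$.  By
Proposition~\ref{p:uniqueZero}, the kernel there is spanned by the
entangled vector~$\psi^\star$.  The tight pairs of strategies are those
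of $D_7$, $D_8$, and $D_1$, namely
\[
(\sigma_4,\sigma_7),\qquad(\sigma_8,\sigma_5),\qquad(\sigma_6,\sigma_1).
\]
No strategy occurs twice, so Lemma~\ref{l:rank} applies.  The behaviors
$R^\star,D_7,D_8,D_1$ are affinely independent, because the last three
are so and lie in the hyperplane $h=0$, which does not
contain~$R^\star$.  Their average $P^\star$ is therefore not a convex
combination of three of them.  Thus $r=1$ and $s=3$, which proves~(3).

For $d\geq2$ the convex hull of $\cQ_d$ is $\cQ$, so $\cQ_d$ is convex
exactly if it equals~$\cQ$.  The set $\cQ_1$ is not convex by
Example~\ref{e:directSum}.
\end{proof}

Since $\cQ_4$ is closed, all quantum behaviors sufficiently close to
$P^\star$ lie outside of it.  The behaviors that need dimension five
thus form a set of positive volume.  The theorem also determines the
\emph{quantum Carath\'eodory number} for qubits, which was introduced
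in~\cite{DonohueWolfe}.

\begin{corollary}\label{c:caratheodory}
Every quantum behavior is a convex combination of three elements of
$\cQ_2$, and two do not suffice in general.
\end{corollary}

\begin{proof}
In Theorem~\ref{t:upper}, two of the three product behaviors can be
merged into one element of~$\cQ_2$.  A convex combination of two
elements of $\cQ_2$ lies in $\cQ_4$ and is thus different
from~$P^\star$.
\end{proof}

\begin{remark}\label{r:projective}
The noise maps produce measurements that are not projective.  If only
projective measurements are admitted, then dimension six is enough.
Indeed, let $\cS$ consist of the convex combinations of one local
behavior and one behavior~\eqref{eq:qubit} with angles in $[0,\pi/2]$.
For $P\in\cQ$ the behavior $\tau_k(P)$ is local, since one of its
measurements is trivial.  So $\cS$ satisfies the hypotheses of
Lemma~\ref{l:noise} and equals~$\cQ$.  A local behavior with weights
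$w_{\sigma\sigma'}$ on the pairs of strategies is produced by diagonal
projections from the state
$\sum\sqrt{w_{\sigma\sigma'}}\,e_\sigma\otimes e_{\sigma'}$ in
$\C^4\otimes\C^4$, and a direct sum adds the qubit.  Our results do not
decide between five and six in this restricted model.
\end{remark}

\begin{problem}
Decide whether every quantum behavior has a realization in dimension
five in which all measurements are projective.
\end{problem}

\end{document}
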